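\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\der}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{The Schwarzian Face of Scalar-Tensor Gravitational Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scalar-tensor gravity in the Jordan frame Brans-Dicke parametrization keeps its form under conformal transformations with factor $\Omega(\phi)$, if the coupling function $\omega$ is transformed as well. Quiros and Rao extended this property to matter whose masses are proportional to $\sqrt\phi$. Here we find the necessary and sufficient condition for it to survive the addition of a fixed local covariant term, of any finite differential order and with any matter content. No transformation law is assumed for $\omega$ or for the potential. For a timelike scalar gradient the possible laws form a two-parameter family: $\omega$ may acquire a Schwarzian derivative, and the potential a logarithm. Both possibilities occur. If the added term is smooth at constant $\phi$, both parameters vanish, and the known law and the conformal Ward identity are forced. We also solve the problem for Horndeski and beyond-Horndeski theories and their disformal images. There the Schwarzian law is realized by a single family, which contains a degenerate theory with luminal gravitational waves. In that theory all coupling functions $\omega$ are locally equivalent. Without the logarithm, and with a quadratic potential, three conformal transformations carry nonzero Noether charges. With the logarithm, flat $\Lambda$CDM cosmology is an exact vacuum solution.
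\end{abstract}

\maketitle

\section{Introduction}
\label{sect-intro}

In 1962 Dicke proposed that physical laws should not depend on a point-dependent choice of units \cite{dicke}. A change of units is a conformal transformation of the metric, of the Brans-Dicke (BD) field $\phi>0$ \cite{bd}, and of the matter fields $\chi$ with weights $w_\chi$:
\begin{align}
\hat g_{\mu\nu}=\Omega^2g_{\mu\nu},\qquad\hat\phi=\Omega^{-2}\phi,\qquad\hat\chi=\Omega^{w_\chi}\chi.\label{ct}
\end{align}
Whether scalar-tensor gravitational (STG) theories meet this demand is part of the conformal frame issue, reviewed in \cite{faraoni-rev}. In the Jordan frame Brans-Dicke (JFBD) parametrization their Lagrangian density is
\begin{align}
\cL_\text{jfbd}=\frac{\sqrt{-g}}{2}\left[\phi R-\frac{\omega(\phi)}{\phi}(\der\phi)^2-2V(\phi)\right].\label{jfbd}
\end{align}
It keeps its form under \eqref{ct} with $\Omega=\Omega(\phi)$, provided that
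\begin{align}
\hat\omega+\frac32=\frac{\omega+3/2}{\Delta^2},\qquad\hat V=\Omega^{-4}V,\qquad\Delta\equiv1-2\phi\frac{\Omega_{,\phi}}{\Omega}.\label{old-law}
\end{align}
For the vacuum theory this goes back to Faraoni \cite{faraoni}. Quiros and Rao \cite{qr} showed that it still holds with fermions, gauge fields and perfect fluids if the masses are $m=\kappa\sqrt\phi$. The matter Lagrangian density then obeys, on the matter equations of motion (EOM), the Ward identity
\begin{align}
g^{\mu\nu}\frac{\delta\cL_m}{\delta g^{\mu\nu}}+\phi\frac{\delta\cL_m}{\delta\phi}=0,\label{old-ward}
\end{align}
which removes the matter source from the EOM of $\phi$. As in \cite{qr}, we call a transformation \eqref{ct} with $\Omega=\Omega(\phi)$, accompanied by a change of $\omega$ and $V$, a generalized conformal transformation (GCT). Form-invariance under GCTs is called Dicke's principle.

Other work on the conformal properties of STG theories follows two main lines.
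\begin{itemize}
\item A family of Lagrangians is chosen and shown to be closed under changes of frame. This has been done for the four-function action \cite{flanagan,jarv} (compared with \eqref{old-law} in \cite{critical}), for Horndeski theory \cite{horndeski,bettoni}, for degenerate higher-order theories \cite{zuma,ln,ckt,bln}, and with higher-derivative transformations \cite{tmm,binty}.
\item The couplings are held fixed, and one classifies the Lagrangians that are invariant under constant or arbitrary rescalings of the metric \cite{pst,horndeski-conf,global}.
\end{itemize}
Neither line determines which interactions Dicke's principle allows, or whether \eqref{old-law} is the only way to satisfy it. Horndeski theories were also left aside in \cite{qr}.

In this paper we answer these questions. We add to \eqref{jfbd} an arbitrary local covariant term $\cL_x$, which may contain matter, curvature and any finite number of derivatives. We let $\omega$ and $V$ transform in whatever way is needed. For a timelike gradient of $\phi$, we show that Dicke's principle holds if and only if, up to terms that do not affect the EOM and up to a shift of $\omega$ and $V$ by fixed functions,
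\begin{align}
\cL_x=\sqrt{-g}\left[\frac c4\,\frac{\phi\,(\nabla^2\phi)^2}{(\der\phi)^2}+\frac b2\,\phi^2\ln\left|\frac{(\der\phi)^2}{\phi^3}\right|\,\right]+\cL_0.\label{main-jf}
\end{align}
Here $b$ and $c$ are dimensionless constants, and the action of $\cL_0$ depends only on $\phi g_{\mu\nu}$, on $\phi^{w_\chi/2}\chi$ and on the level surfaces of $\phi$. The transformation law is then necessarily
\begin{align}
\hat\omega+\frac32&=\frac{1}{\Delta^2}\left\{\omega+\frac32-c\left[(\phi\der_\phi)^2\ln\Delta-\frac12(\phi\der_\phi\ln\Delta)^2\right]\right\},\nonumber\\
\hat V&=\Omega^{-4}\left(V+b\,\phi^2\ln\Delta\right).\label{new-law}
\end{align}
The expression in square brackets is a Schwarzian derivative. The result of \cite{qr} is the case in which $b=c=0$ and $\cL_0$ does not involve the level surfaces.

Several of our ingredients are known. The consistency argument is that of Wess and Zumino \cite{wz}. The cocycles it leads to are classical \cite{fuks,ot}, and we rederive them only for completeness. Actions that depend on a scalar through its level surfaces are the khronon actions of Ho\v{r}ava gravity \cite{horava,bps}. The closest precedent for \eqref{new-law} is due to Ben Achour and Livine \cite{bal}. In homogeneous isotropic cosmology they introduced a Schwarzian action for the scalar field, and a cosmological term that transforms with a Schwarzian derivative under maps of the proper time. To our knowledge, the law \eqref{new-law} for a covariant field theory, the completeness of \eqref{main-jf}, and the classification in Section \ref{sect-horn} are new.

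We proceed as follows. Section \ref{sect-stg} fixes the notation and the hypotheses. Section \ref{sect-class} contains the classification, and Section \ref{sect-ward} the corresponding Ward identity. Horndeski and degenerate higher-order theories are treated in Section \ref{sect-horn}. Gauge freedom and Noether charges are studied in Section \ref{sect-gauge}. In Section \ref{sect-conseq} we compare our results with earlier ones and give exact solutions, and in Section \ref{sect-discu} we conclude.

\section{Scalar-tensor gravitational theory and Dicke's principle}
\label{sect-stg}

We set $M_\text{pl}=1$ and use the signature $(-+++)$. As in \cite{jarv,qr}, we work with the variables
\begin{align}
\fg_{\mu\nu}=\phi g_{\mu\nu},\qquad\Psi=\phi^{w_\chi/2}\chi,\qquad\vphi=\ln\phi,\qquad\sigma(\vphi)=\omega+\frac32,\qquad U(\vphi)=\frac{V}{\phi^2}.
\end{align}
A GCT leaves $\fg_{\mu\nu}$ and $\Psi$ unchanged, and acts on the scalar as
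\begin{align}
\vphi\to f(\vphi)=\vphi-2\ln\Omega,\qquad f'=\Delta.
\end{align}
We consider all GCTs for which $f$ is an increasing diffeomorphism of the real line. We write $f^*\cL$ for $\cL[\fg,f(\vphi),\Psi]$, and $\cL\simeq\cL'$ when two densities have identical Euler-Lagrange expressions.

Let $\fD_\mu$, $\Box$ and $\mathfrak R$ be the covariant derivative, the d'Alembertian and the curvature scalar of $\fg_{\mu\nu}$. Indices are raised with this metric, except in Jordan frame expressions. We have
\begin{align}
X\equiv\fg^{\mu\nu}\der_\mu\vphi\der_\nu\vphi=\frac{(\der\phi)^2}{\phi^3},\qquad\Box\vphi=\frac{\nabla^2\phi}{\phi^2},\qquad\sqrt{-\fg}=\phi^2\sqrt{-g}.\label{dict}
\end{align}
The Lagrangian density \eqref{jfbd} becomes
\begin{align}
\cL_\text{jfbd}\simeq\frac{\sqrt{-\fg}}{2}\,\mathfrak R+\cJ(\sigma,U),\qquad\cJ(s,v)\equiv-\sqrt{-\fg}\left[\frac12s(\vphi)X+v(\vphi)\right].
\end{align}
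For $X<0$ we also define
\begin{align}
\ell=\frac12\ln(-X),\qquad u_\mu=-e^{-\ell}\der_\mu\vphi,\qquad h_{\mu\nu}=\fg_{\mu\nu}+u_\mu u_\nu.
\end{align}
A dot stands for $u^\mu\fD_\mu$, so that $\dot\vphi=e^\ell$. Under a GCT, $\ell\to\ell+\ln f'$, while $u_\mu$ is unchanged.

The theories to be studied are $\cL_\text{tot}=\cL_\text{jfbd}+\cL_x$, under two hypotheses.
\begin{enumerate}
\item $\cL_x$ is a covariant density that depends smoothly on the fields and on finitely many of their derivatives. It is fixed, that is, it does not contain the adjustable functions $\omega$ and $V$.\footnote{If there are spinors, the tetrad replaces the metric in the usual way.}
\item $\cL_x$ is defined for every $\fg_{\mu\nu}$ and for every $\vphi$ that has a timelike gradient and increases towards the future. Any restriction on $\Psi$ is independent of $\vphi$, and allows at least one local configuration $\Psi_*$ in flat space.
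\end{enumerate}

We say that Dicke's principle holds if, for every $f$ and every pair $(\sigma,U)$, there is a pair of smooth functions $(\hat\sigma,\hat U)$ such that $f^*\cL_\text{tot}[\hat\sigma,\hat U]\simeq\cL_\text{tot}[\sigma,U]$. We do not assume that $(\hat\sigma,\hat U)$ depends on $f$ locally, or even continuously.

Since $f^*\cJ(s,v)=\cJ(f'^2\,s\circ f,\,v\circ f)$, the principle is equivalent to the existence, for every $f$, of functions $s_f$ and $v_f$ with
\begin{align}
f^*\cL_x-\cL_x\simeq\cJ(s_f,v_f).\label{dp}
\end{align}
The couplings then transform as
\begin{align}
\hat\sigma\circ f=\frac{\sigma-s_f}{f'^2},\qquad\hat U\circ f=U-v_f.\label{law}
\end{align}

The functions $s$ and $v$ can be read off from the EOM. Indeed, the stress-energy tensor of $\cJ(s,v)$ is $T_{\mu\nu}=s\,\der_\mu\vphi\der_\nu\vphi-(sX/2+v)\fg_{\mu\nu}$. Let us evaluate it at the origin for the off-shell configuration $\fg_{\mu\nu}=\eta_{\mu\nu}$, $\Psi=\Psi_*$, $\vphi=t+x^0$, where $t$ is a number. We get
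\begin{align}
s(t)=T_{00}+T_{11},\qquad v(t)=\frac12\left(T_{00}-T_{11}\right).\label{read}
\end{align}
In particular, $s_f$ and $v_f$ in \eqref{dp} are unique.

Finally, we call $\cL_0$ a \emph{khronon term} if $f^*\cL_0\simeq\cL_0$ for all $f$. Its action is insensitive to the labeling of the level surfaces of $\vphi$. Every density built from $\fg_{\mu\nu}$, $u_\mu$, $\Psi$ and their derivatives is a khronon term. The matter Lagrangians of \cite{qr} are examples, since they can be written with $\fg_{\mu\nu}$ and $\Psi$ alone.

\section{Conformal form-invariance with arbitrary sources}
\label{sect-class}

Our main statement is the following.

\medskip\noindent{\bf Result 1.} {\it Dicke's principle holds if and only if
\begin{align}
\cL_x\simeq b\,{\cal B}+c\,{\cal C}+\cJ(\sigma_0,U_0)+\cL_0,\qquad{\cal B}\equiv\sqrt{-\fg}\,\ell,\qquad{\cal C}\equiv\sqrt{-\fg}\,\frac{(\Box\vphi)^2}{4X},\label{main}
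\end{align}
where $\sigma_0$ and $U_0$ are smooth functions, $\cL_0$ is a khronon term, and $b$, $c$ are constants uniquely determined by $\cL_x$. Once $\sigma_0$ and $U_0$ are absorbed into $\sigma$ and $U$, the only possible transformation law is
\begin{align}
\hat\sigma\circ f=\frac{\sigma-c\,\{f,\vphi\}}{f'^2},\qquad\hat U\circ f=U+b\ln f',\qquad\{f,\vphi\}\equiv\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2.\label{main-law}
\end{align}}

By \eqref{dict}, these are equations \eqref{main-jf} and \eqref{new-law}.

\subsection{Two new form-invariant terms}

Let us first demonstrate sufficiency. From $\ell\to\ell+\ln f'$ we have
\begin{align}
f^*{\cal B}-{\cal B}=\cJ(0,-\ln f').\label{B-t}
\end{align}
Next, let $q=f''/f'$, so that $\{f,\vphi\}=q'-q^2/2$. Under a GCT, $\Box\vphi\to f'(\Box\vphi+qX)$ and $X\to f'^2X$. One integration by parts gives
\begin{align}
f^*{\cal C}-{\cal C}=\frac{\sqrt{-\fg}}{4}\left(2q\,\Box\vphi+q^2X\right)\simeq-\frac{\sqrt{-\fg}}{2}\left(q'-\frac{q^2}{2}\right)X=\cJ(\{f,\vphi\},0).\label{C-t}
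\end{align}
Hence \eqref{main} satisfies \eqref{dp}, and \eqref{law} becomes \eqref{main-law}.

\subsection{There are no other terms}
\label{subsect-nec}

Now assume \eqref{dp}. We demonstrate necessity in three steps.

\emph{Step 1: the consistency condition.} Apply \eqref{read} to the left-hand side of \eqref{dp}. This shows that $s_f(t)$ and $v_f(t)$ are smooth functions of $t$, of $f(t)$ and of finitely many derivatives of $f$ at $t$. We may therefore take $f=\vphi+\lambda\eps(\vphi)$, with $\eps$ of compact support, and differentiate at $\lambda=0$:
\begin{align}
\delta_\eps\cL_x\simeq\cJ(C_2\eps,C_0\eps).\label{inf}
\end{align}
Here $\delta_\eps\vphi=\eps(\vphi)$, and $C_2$, $C_0$ are linear ordinary differential operators with smooth coefficients. Both sides are local in $\eps$, so \eqref{inf} holds for all smooth $\eps$.

The variations preserve the relation $\simeq$, and they obey $[\delta_\eps,\delta_\eta]=\delta_{\eps\eta'-\eta\eps'}$. Moreover,
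\begin{align}
\delta_\eps\cJ(s,v)=\cJ\left(L^{(2)}_\eps s,L^{(0)}_\eps v\right),\qquad L^{(h)}_\eps a\equiv\eps a'+h\,\eps'a.
\end{align}
Applying the commutator to $\cL_x$ and using \eqref{read}, we find, for $h=2$ and $h=0$,
\begin{align}
C_h(\eps\eta'-\eta\eps')=L^{(h)}_\eps C_h\eta-L^{(h)}_\eta C_h\eps.\label{cocycle}
\end{align}

\emph{Step 2: its solution.} For later use we let $h$ be any real number. We shall recover the classical result \cite{fuks} that
\begin{align}
C_h\eps=L^{(h)}_\eps a+k\,\eps^{(h+1)},\label{cohom}
\end{align}
where $a$ is a function, $k$ is a constant, and the last term is absent unless $h=0$, $1$ or $2$.

Every operator $\eps\mapsto L^{(h)}_\eps a$ solves \eqref{cocycle}. Subtracting the one with $a'=C_h1$, we may assume that $C_h1=0$. The choice $\eps=1$ in \eqref{cocycle} then gives $C_h\eta'=(C_h\eta)'$. Thus $C_h\eta=\sum_{j\geq1}k_j\eta^{(j)}$, with constant coefficients. The choice $\eps=\vphi$ gives
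\begin{align}
\sum_{j\geq2}(j-1-h)\,k_j\,\eta^{(j)}=0,
\end{align}
so only $k_1$ and $k_{h+1}$ can be nonzero. If $h\neq0$, the term $k_1\eps'$ equals $L^{(h)}_\eps(k_1/h)$ and is absorbed into $a$.

It remains to exclude integers $n=h+1\geq4$. The product $\eps''\eta^{(n-1)}$ occurs on the left of \eqref{cocycle} with coefficient $k_n\,n(n-3)/2$, and it does not occur on the right. So $k_n=0$, and \eqref{cohom} follows.

\emph{Step 3: integration.} By \eqref{cohom},
\begin{align}
C_2\eps=L^{(2)}_\eps\sigma_0+c\,\eps''',\qquad C_0\eps=\eps\,U_0'-b\,\eps'.
\end{align}
The constants $b$ and $c$ are unique, because they are coefficients of these operators. Define $\cL_0=\cL_x-b\,{\cal B}-c\,{\cal C}-\cJ(\sigma_0,U_0)$. Equations \eqref{B-t}, \eqref{C-t} and \eqref{inf} show that $\delta_\eps\cL_0\simeq0$ for every $\eps$.

Given $f$, the maps $f_\lambda=(1-\lambda)\vphi+\lambda f$, $0\leq\lambda\leq1$, are increasing diffeomorphisms. With $\eps_\lambda=(\der_\lambda f_\lambda)\circ f_\lambda^{-1}$ we have
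\begin{align}
\frac{d}{d\lambda}f_\lambda^*\cL_0=f_\lambda^*\,\delta_{\eps_\lambda}\cL_0\simeq0.
\end{align}
Hence $f^*\cL_0\simeq\cL_0$, that is, $\cL_0$ is a khronon term. This completes the demonstration of Result 1.

\subsection{Regular Lagrangian densities}

The terms ${\cal B}$ and ${\cal C}$, like the vector $u_\mu$, are singular where $\der_\mu\vphi=0$. Let us call $\cL_x$ \emph{regular} if it is defined and smooth for every $\vphi$, including constants. In this case we ask \eqref{dp} to hold for every $\vphi$.

\medskip\noindent{\bf Result 2.} {\it Let $\cL_x$ be regular, and suppose only that \eqref{dp} holds for the power laws $\Omega=\phi^{(1-\lambda)/2}$, $0<\lambda\leq1$. Then
\begin{align}
\cL_x\simeq\cJ(\sigma_0,U_0)+\cL_0[\fg,\Psi],\label{reg}
\end{align}
where $\cL_0$ does not contain $\vphi$. Thus $b=c=0$, the term $\cL_0$ is invariant under \eqref{ct} with arbitrary $\Omega(x)$, and it obeys the Ward identity \eqref{old-ward}.}
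\medskip

To see this, note that these GCTs are $f=\lambda\vphi$, so that
\begin{align}
\cL_x[\fg,\lambda\vphi,\Psi]-\cL_x[\fg,\vphi,\Psi]\simeq\cJ(s_\lambda,v_\lambda).
\end{align}
By regularity, the Euler-Lagrange expressions of the left-hand side are smooth in $\lambda$ down to $\lambda=0$. By \eqref{read}, $s_\lambda(t)$ and $v_\lambda(t)$ then extend to smooth functions on $[0,1]\times\mathbb R$. The relation therefore persists at $\lambda=0$. This is \eqref{reg}, with $\cL_0=\cL_x[\fg,0,\Psi]$, $\sigma_0=-s_0$ and $U_0=-v_0$. The fields $\fg_{\mu\nu}$ and $\Psi$ are invariant for any $\Omega(x)$, and \eqref{old-ward} follows from \eqref{W} below.

For example, let $\cL_x$ describe a Dirac field with a given mass function $m(\phi)$. Its EOM, written for $\Psi$, has mass $m/\sqrt\phi$. By \eqref{reg} this EOM cannot contain $\vphi$, so $m=\kappa\sqrt\phi$.

\subsection{Further coupling functions}

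The argument is not tied to the pair $(\omega,V)$. Let us replace $\cJ$ by a finite sum $\sum_As_A(\vphi)\,e^{h_A\ell}{\cal O}_A$. The $s_A$ are adjustable functions, the $h_A$ are real numbers, and the ${\cal O}_A$ are densities built from $\fg_{\mu\nu}$, $u_\mu$ and $\Psi$.

We assume the analogue of \eqref{read}. That is, each $s_A(t)$ is a fixed linear combination of the Euler-Lagrange expressions of this sum, evaluated at the origin on finitely many reference configurations. In these, $\vphi=t+\psi(x)$ with $\psi(0)=0$, and $\fg_{\mu\nu}$, $\Psi$ and $\psi$ do not depend on $t$.

\medskip\noindent{\bf Result 3.} {\it Under this assumption, every GCT can be compensated by a change of the $s_A$ if and only if
\begin{align}
\cL_x\simeq\cL_0+\sum_A\left[a_A(\vphi)\,e^{h_A\ell}+k_AY_{h_A}\right]{\cal O}_A,
\end{align}
where $\cL_0$ is a khronon term, the $a_A$ are functions, and the $k_A$ are constants. Here $Y_0=\ell$, $Y_1=\dot\ell$, $Y_2=\ddot\ell-\dot\ell^2/2$, and $Y_h=0$ for every other $h$.}
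\medskip

Sufficiency follows from $\dot\vphi=e^\ell$, which gives
\begin{align}
f^*Y_0-Y_0=\ln f',\qquad f^*Y_1-Y_1=q\,e^\ell,\qquad f^*Y_2-Y_2=\{f,\vphi\}\,e^{2\ell}.
\end{align}
For necessity, $\delta_\eps$ acts on $s_A$ as $L_\eps^{(h_A)}$, so Step 1 yields \eqref{cocycle} for each $A$. Step 2 gives \eqref{cohom}. Since $\delta_\eps Y_h=\eps^{(h+1)}e^{h\ell}$ for $h=0,1,2$, Step 3 applies unchanged.

For instance, we may treat the Dirac mass function as a third adjustable coupling, with ${\cal O}=\sqrt{-\fg}\,\bar\Psi\Psi$ and $h=0$. It is read off from the Dirac equation. Up to a shift by a fixed function, its most general transformation law is $\hat m=\Omega^{-1}(m-k\sqrt\phi\,\ln\Delta)$. Dicke's rule is the case $k=0$.

\section{Ward identity and Klein-Gordon-type equation}
\label{sect-ward}

From now on $\sigma_0$ and $U_0$ are absorbed into $\sigma$ and $U$. By the chain rule, the variation with respect to $\vphi$ at fixed $\fg_{\mu\nu}$ and $\Psi$ is
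\begin{align}
\sqrt{-\fg}\;{\cal W}\equiv\left.\frac{\delta\cL_x}{\delta\vphi}\right|_{\fg,\Psi}=g^{\mu\nu}\frac{\delta\cL_x}{\delta g^{\mu\nu}}+\phi\frac{\delta\cL_x}{\delta\phi}-\frac{w_\chi}{2}\,\chi\frac{\delta\cL_x}{\delta\chi},\label{W}
\end{align}
with a sum over the matter fields. The identity \eqref{old-ward} says that ${\cal W}=0$ on the matter EOM.

Let us compute ${\cal W}$ when $\cL_0$ is written in terms of $\fg_{\mu\nu}$, $u_\mu$ and $\Psi$. We use $\delta u_\mu=-e^{-\ell}h_\mu^{\;\nu}\der_\nu\delta\vphi$ and $\delta\ell=\der^\mu\vphi\,\der_\mu\delta\vphi/X$, and set $Z=\Box\vphi/X$. The result is the generalized Ward identity
\begin{align}
{\cal W}=\fD_\mu J^\mu,\qquad J^\mu=\frac{e^{-\ell}}{\sqrt{-\fg}}\,h^\mu_{\;\nu}\frac{\delta\cL_0}{\delta u_\nu}-b\,\frac{\der^\mu\vphi}{X}+\frac c2\left(\der^\mu Z+Z^2\der^\mu\vphi\right).\label{ward}
\end{align}
The first term of $J^\mu$ is tangent to the level surfaces of $\vphi$. The scalar EOM is
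\begin{align}
\sigma\Box\vphi+\frac12\sigma'X-U'+\fD_\mu J^\mu=0,\label{kg}
\end{align}
or, in Jordan frame variables,
\begin{align}
(2\omega+3)\nabla^2\phi+\omega_{,\phi}(\der\phi)^2=2\left(\phi V_{,\phi}-2V\right)-2\phi^2\,\fD_\mu J^\mu.
\end{align}
The equation of \cite{qr} is recovered for $J^\mu=0$.

Invariance under GCTs does not by itself imply \eqref{old-ward}, even if $b=c=0$. Consider a scalar matter field with $\cL_0=\frac12\sqrt{-\fg}\,(k\dot\Psi^2-\der_\mu\Psi\der^\mu\Psi)$. In flat space with $\vphi=x^0$, the function $\Psi=x^0x^1$ solves the matter EOM, and yet ${\cal W}=k\,\der_i(\dot\Psi\der_i\Psi)=kx^0$. The reason is that a GCT contains an arbitrary function of $\phi$, not of the spacetime point. Result 2 shows that regularity is enough to close this gap.

\section{Horndeski and degenerate higher-order theories}
\label{sect-horn}

The term ${\cal C}$ gives fourth-order EOM. We now ask whether the Schwarzian law can be realized without an Ostrogradsky mode.

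\subsection{The class of theories}

We use the unitary gauge $t=\vphi$. The metric $\fg_{\mu\nu}$ has lapse $N=e^{-\ell}$, shift $N^i$ and spatial metric $h_{ij}$. The relation $\simeq$ can be tested in this gauge, because the scalar EOM follows from the others by general covariance. Consider the total gravitational Lagrangian densities
\begin{align}
\cL=\sqrt\gamma\left[\sum_{n=0}^3a_n\,e_n(E)+d_0\,{\cal R}+d_1\,{\cal G}^{ij}E_{ij}\right],\qquad\gamma_{ij}=e^{2\zeta}h_{ij},\qquad E_{ij}=\frac12D_t\gamma_{ij}.\label{class}
\end{align}
Here $D_t$ is $\der_t$ minus the Lie derivative along the shift, and $e_n(E)$ are the elementary symmetric polynomials of $E^i_{\;j}=\gamma^{ik}E_{kj}$, with $e_0=1$. The curvature scalar and the Einstein tensor of $\gamma_{ij}$ are ${\cal R}$ and ${\cal G}^{ij}$. The seven coefficients $a_n$, $d_0$, $d_1$ and $\zeta$ are arbitrary smooth functions of $(t,\ell)\in\mathbb R^2$. We assume that $a_2$ and $a_3$ never vanish together, since otherwise the tensor modes lose their kinetic term.

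For $\zeta=0$, \eqref{class} is the beyond-Horndeski Lagrangian, Eq.~(7) of \cite{glpv}. By Eq.~(16) of that paper, Horndeski theories are those that also satisfy
\begin{align}
a_2=-\frac2N\frac{\der d_0}{\der N},\qquad a_3=\frac1N\frac{\der d_1}{\der N}.\label{horn-cond}
\end{align}
A disformal metric $A(\vphi,X)\fg_{\mu\nu}+B(\vphi,X)\der_\mu\vphi\der_\nu\vphi$ has spatial metric $Ah_{ij}$, the same shift, and a lapse that is a function of $t$ and $N$. Hence \eqref{class} also contains every disformal image of these theories, with the quintic terms included.

\medskip\noindent{\bf Result 4.} {\it A theory of the class \eqref{class} obeys Dicke's principle if and only if it is equivalent to $\cL_\text{I}+b\,{\cal B}+\cJ(\sigma,U)$ or to $\cL_\text{II}+b\,{\cal B}+\cJ(\sigma,U)$, where
\begin{align}
\cL_\text{I}&=\sqrt{-\fg}\left[-\alpha\,e_2(K)+\alpha_3\,e_3(K)+\frac\xi2\,{}^{(3)}\!R\right],\label{LI}\\
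\cL_\text{II}&=\sqrt\gamma\left[-\alpha\,e_2(E)+\frac\xi2\,e^{-4\ell/3}\,{\cal R}\right],\qquad\gamma_{ij}=e^{2\ell/3}h_{ij}.\label{LII}
\end{align}
Here $\alpha$, $\alpha_3$ and $\xi$ are constants, and $K_{ij}$ and ${}^{(3)}\!R$ are the extrinsic and scalar curvatures of the slices in the metric $\fg_{\mu\nu}$. The first branch has $c=0$, and the second has $c=4\alpha/3\neq0$.}

\subsection{Demonstration}

We begin with sufficiency. The density $\cL_\text{I}$ is a khronon term. In $\cL_\text{II}$ we substitute $E^i_{\;j}=N(K^i_{\;j}+\dot\ell\,\delta^i_j/3)$ and $N^2\sqrt\gamma=\sqrt{-\fg}$. We also use $(\Box\vphi)^2/X=-(K+\dot\ell)^2$, $\dot u_\mu=-h_\mu^{\;\nu}\der_\nu\ell$, and
\begin{align}
{\cal R}=e^{-2\ell/3}\left[{}^{(3)}\!R-\frac43D^2\ell-\frac29(D\ell)^2\right],\nonumber
\end{align}
where $D_i$ is the covariant derivative of $h_{ij}$. After a spatial integration by parts,
\begin{align}
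\cL_\text{II}\simeq\frac{4\alpha}{3}\,{\cal C}+\sqrt{-\fg}\left[\frac\alpha2\left(K_{ij}K^{ij}-\frac{K^2}{3}\right)+\frac\xi2\left({}^{(3)}\!R-\frac{14}{9}\,\dot u_\mu\dot u^\mu\right)\right].\label{LII-cov}
\end{align}
This has the form \eqref{main} with $c=4\alpha/3$.

For necessity we impose $\delta_\eps\cL\simeq\cJ(s,v)$, where $s(t)$ and $v(t)$ depend on $\eps$. A GCT sends $t\to f(t)$, $\ell\to\ell+\ln f'$ and $D_t\to D_t/f'$. It leaves $h_{ij}$ unchanged and multiplies the density by $f'$. Let $\Theta=\eps\,\der_t+\eps'\der_\ell$ and $\theta=\Theta\zeta$. Then
\begin{align}
\delta_\eps\gamma_{ij}=2\theta\gamma_{ij},\qquad\delta_\eps E^i_{\;j}=-\eps'E^i_{\;j}+\left(\theta_{,t}+\theta_{,\ell}D_t\ell\right)\delta^i_j.
\end{align}
With $e_{-1}=0$, the variation of the sum over $n$ in \eqref{class} is
\begin{align}
\sqrt\gamma\sum_{n=0}^3\Big\{\left[\Theta a_n+3\theta a_n+(1-n)\eps'a_n\right]e_n+(4-n)\,a_n\left(\theta_{,t}+\theta_{,\ell}D_t\ell\right)e_{n-1}\Big\}.\label{var}
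\end{align}
We shall repeatedly use that $\eps,\eps',\eps'',\eps'''$ can be chosen independently at any given $t$.

\emph{Step 1: terms nonlinear in the velocities.} Restrict to homogeneous fields with diagonal $\gamma_{ij}(t)$ and zero shift. The curvature terms drop out, so \eqref{var} minus $\cJ(s,v)$ is a first-order mechanical Lagrangian with trivial EOM. Its Hessian with respect to the velocities must vanish. The velocities are $D_t\ell$ and the three eigenvalues of $E^i_{\;j}$.

The terms $e_2D_t\ell$ and $e_1D_t\ell$ give $a_3\theta_{,\ell}=a_2\theta_{,\ell}=0$. Therefore $\zeta_{,t\ell}=\zeta_{,\ell\ell}=0$, that is, $\zeta=\beta\ell+\zeta_0(t)$ with constant $\beta$. Rescaling $\gamma_{ij}$ by a function of $t$ preserves the form \eqref{class} and the assumption on $a_2$ and $a_3$. So we may set $\zeta_0=0$, and then $\theta=\beta\eps'$.

The coefficients of $e_3$ and $e_2$ now give
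\begin{align}
\Theta a_3+(3\beta-2)\eps'a_3=0,\qquad\Theta a_2+(3\beta-1)\eps'a_2+\beta\eps''a_3=0.
\end{align}
Their solution is
\begin{align}
a_2=-\alpha\,e^{(1-3\beta)\ell},\qquad a_3=\alpha_3\,e^{2\ell},\qquad\beta\alpha_3=0.\label{a23}
\end{align}
In particular, $\beta\neq0$ implies $\alpha\neq0$.

\emph{Step 2: the remaining homogeneous terms.} What is left of \eqref{var} is $\sqrt\gamma\,(P_1e_1+P_0)$, with
\begin{align}
P_1=\Theta a_1+3\beta\eps'a_1+2\beta\eps''a_2,\qquad P_0=\Theta a_0+(1+3\beta)\eps'a_0+3\beta\eps''a_1.
\end{align}
Since $\sqrt\gamma\,e_1=d\sqrt\gamma/dt$, this is equivalent to $\cJ(s,v)$ only if
\begin{align}
P_{1,\ell}=0,\qquad P_0-P_{1,t}=e^{-3\beta\ell}\left(\frac s2\,e^{\ell}-v\,e^{-\ell}\right).\label{P}
\end{align}
The coefficient of $\eps''$ in the first equation gives $\alpha\beta(1-3\beta)=0$. Hence
\begin{align}
\beta=0\qquad\text{or}\qquad\beta=\frac13.
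\end{align}

The coefficients of $\eps$ and $\eps'$ in the same equation give $a_{1,\ell}=k\,e^{-3\beta\ell}$, with constant $k$. On the left of the second equation, the coefficient of $\eps''$ is $-a_{1,\ell}$. It has the $\ell$-dependence allowed on the right only if $k=0$. Thus $a_1$ depends on $t$ alone, and an integration by parts moves it into $a_0$.

We set $a_1=0$ and write $a_0=e^{-(1+3\beta)\ell}p$. The second equation in \eqref{P} requires $p_{,t}$ and $p_{,\ell}$ to be linear combinations of $1$ and $e^{2\ell}$ at each $t$. The condition on $p_{,\ell}$ gives $p=b(t)\,\ell+\sigma(t)e^{2\ell}/2-U(t)$, and the condition on $p_{,t}$ makes $b$ constant. So the sum over $n$ in \eqref{class} has one of the two stated forms, with $\xi=0$.

\emph{Step 3: the curvature terms.} The sum over $n$ now obeys the principle by itself, and so the curvature terms must do so too. Their variation vanishes on flat slices, which forces the corresponding $s$ and $v$ to be zero. Using ${\cal G}^i_{\;i}=-{\cal R}/2$, we obtain
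\begin{align}
&\sqrt\gamma\left(Q_0{\cal R}+Q_1{\cal G}^{ij}E_{ij}\right)\simeq0,\nonumber\\
&Q_1=\Theta d_1+\beta\eps'd_1,\qquad Q_0=\Theta d_0+(1+\beta)\eps'd_0-\frac\beta2\,\eps''d_1.
\end{align}
Varying $\ell$ at fixed $\gamma_{ij}$ shows that $Q_0$ and $Q_1$ depend on $t$ alone. Up to a spatial divergence, $\der_t(\sqrt\gamma\,{\cal R})=-2\sqrt\gamma\,{\cal G}^{ij}E_{ij}$. Hence, for any function $F(t)$,
\begin{align}
F\sqrt\gamma\,{\cal G}^{ij}E_{ij}\simeq\frac12F'\sqrt\gamma\,{\cal R}.\label{parts}
\end{align}
It follows that $Q_0+Q_{1,t}/2=0$.

The coefficient of $\eps''$ in this equation is $d_{1,\ell}/2$. Thus $d_1$ depends on $t$ alone, and \eqref{parts} moves it into $d_0$. With $d_1=0$, the condition $Q_0=0$ gives $d_0=\frac12\xi\,e^{-(1+\beta)\ell}$. The values $\beta=0$ and $\beta=1/3$ yield \eqref{LI} and \eqref{LII}, and Result 4 is established.

\subsection{The two branches}

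A Horndeski theory has $\zeta=0$, so it lies in the first branch. The integrations by parts above do not affect \eqref{horn-cond}, which gives $\alpha_3=0$ and $\xi=\alpha$. Then $\cL_\text{I}\simeq\alpha\sqrt{-\fg}\,\mathfrak R/2$. Up to normalization, the only Horndeski theories in \eqref{class} that obey Dicke's principle are therefore
\begin{align}
\cL_\text{jfbd}+\frac b2\sqrt{-g}\,\phi^2\ln\left|\frac{(\der\phi)^2}{\phi^3}\right|.\label{horn-final}
\end{align}

In the second branch, \eqref{LII-cov} shows that cosmological tensor modes have squared speed $\xi/\alpha$. Luminal propagation fixes $\xi=\alpha$, and we normalize $\alpha=1$. The Gauss-Codazzi equation then gives
\begin{align}
\cL_\text{S}=\cL_\text{jfbd}+\sqrt{-\fg}\left[\frac{(\Box\vphi)^2}{3X}+\frac13\left(\fD_\mu u^\mu\right)^2-\frac79\,\dot u_\mu\dot u^\mu+b\,\ell\right].\label{LS}
\end{align}
We call this the Schwarzian theory. It has $c=4/3$.

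This theory is degenerate. Indeed, the metric $\tilde g_{\mu\nu}=e^{2\ell/3}(\fg_{\mu\nu}-u_\mu u_\nu)$ has spatial part $\gamma_{ij}$ and lapse $\tilde N=\sqrt2\,N^{2/3}$, so the map $\fg_{\mu\nu}\to\tilde g_{\mu\nu}$ is algebraically invertible. In these variables $a_2=-1$, $d_0=\tilde N^2/4$ and $a_3=d_1=0$, which satisfy \eqref{horn-cond} with $\tilde N$ in place of $N$. Thus \eqref{LS} is a Horndeski theory for $\tilde g_{\mu\nu}$, with $G_4=(-\tilde X)^{-1/2}/4$, and it has no Ostrogradsky mode.

Any matter Lagrangian $\cL_m[\fg,\Psi]$ can be added without spoiling Dicke's principle. If it contains no derivatives of the metric, the lapse still enters the action without derivatives.

\section{Gauge freedom and active conformal transformations}
\label{sect-gauge}

\subsection{Gauges}

Under \eqref{old-law} the signs of $\sigma$ and $U$ cannot change. This is why $\omega=-3/2$ forms a separate conformal class in \cite{qr}. The law \eqref{main-law} changes the classes. The maps below are needed only on a compact range of $\vphi$, and can be extended from there to diffeomorphisms of the line.

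If $c\neq0$, let $y_1$ and $y_2$ be independent solutions of $y''+\sigma y/2c=0$. Where $y_2\neq0$, the map $f=y_1/y_2$ has $\{f,\vphi\}=\sigma/c$, and the sign of $y_1$ can be chosen so that $f'>0$. Then $\hat\sigma=0$. Hence every coupling function is locally equivalent to $\omega=-3/2$, and so to every other coupling function. For constant $\sigma$ with $\sigma/c<0$ one may take $f=e^{k\vphi}$, with $k=\sqrt{-2\sigma/c}$.

If $b\neq0$, the choice $f'=e^{-U/b}$ gives $\hat U=0$. Hence any potential can be removed by a change of units, at the price of changing $\sigma$.

\subsection{Noether charges}

A GCT does not alter $\fg_{\mu\nu}$ or $\Psi$, so no measurement expressed through these fields can distinguish two gauges. A generic GCT relates Lagrangians with different couplings. Those that preserve the couplings are active symmetries of one theory, and they may carry charges. Let us define
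\begin{align}
j^\mu_\eps=\eps\left(\sigma\der^\mu\vphi+J^\mu\right)+\frac c2\left(\eps''-\eps'Z\right)\der^\mu\vphi.\label{current}
\end{align}
From \eqref{ward} we have $J^\mu\der_\mu\vphi=-b+\frac c2\fD_\mu(Z\der^\mu\vphi)$. Together with \eqref{kg}, this gives
\begin{align}
\fD_\mu j^\mu_\eps=\frac X2\left(c\,\eps'''+2\sigma\eps'+\sigma'\eps\right)+\eps\,U'-b\,\eps'.
\end{align}
The current is conserved when
\begin{align}
c\,\eps'''+2\sigma\eps'+\sigma'\eps=0,\qquad\eps\,U'=b\,\eps',\label{stab}
\end{align}
which are the conditions for $\eps$ to preserve $\sigma$ and $U$.

In the theories of \cite{qr}, where $b=c=0$ and $J^\mu=0$, these equations have at most one independent solution if $\sigma\neq0$. If $\sigma=0$ the current vanishes, as found in \cite{jackiw}. In contrast, if $c\neq0$, $b=0$ and $V\propto\phi^2$, there are three independent solutions for every $\omega(\phi)$. In the gauge $\sigma=0$ they are $\eps=1,\vphi,\vphi^2$, which generate $\mathfrak{sl}(2,\mathbb R)$.

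Let us verify that the charges need not vanish. Take \eqref{LS} with $\sigma=b=0$ and constant $U>0$, and a closed Friedmann metric $\fg_{\mu\nu}$ with scale factor $a$. In terms of $y^2=a^3/N$ and $t=\vphi$, the reduced Lagrangian is
\begin{align}
L=2\pi^2\left[-\frac43\,y'^2+\frac{3a^4-Ua^6}{y^2}\right].
\end{align}
The EOM are $a^2=2/U$ and $y''=3/(U^2y^3)$. The metric is static, and $y$ obeys the equation of conformal mechanics \cite{daff}. Its solutions are $y^2=p_0+2p_1t+p_2t^2$, with $p_0p_2-p_1^2=3/U^2$ and $p_2>0$.

Here $Z=(y^2)'/y^2$, and the flux of \eqref{current} through a slice is $-\pi^2c\,[\eps\,(y^2)''-\eps'(y^2)'+\eps''y^2]$. For $\eps=1,t,t^2$ it equals $-2\pi^2c$ times $p_2$, $-p_1$ and $p_0$, respectively. The slices are closed, so none of the three currents is the divergence of a superpotential.

\section{Consequences for scalar-tensor gravitational theories}
\label{sect-conseq}

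We now set our results beside those of \cite{faraoni,qr}, and then discuss a physical consequence.

\begin{enumerate}
\item[(a)]{\bf Dicke's principle has a necessary and sufficient criterion.} Form-invariance had been verified for particular matter fields. Result 1 decides it for every fixed local interaction, of any order.

\item[(b)]{\bf The transformation law of the couplings is not unique.} The law \eqref{old-law} is one member of the two-parameter family \eqref{new-law}. Every member is realized, and there are no others.

\item[(c)]{\bf Regularity singles out the known framework.} For regular interactions, the law \eqref{old-law}, the relation $m\propto\sqrt\phi$ and the Ward identity \eqref{old-ward} follow from the power-law GCTs alone. Without regularity, \eqref{old-ward} gives way to \eqref{ward}.

\item[(d)]{\bf Horndeski theory admits the logarithm but not the Schwarzian.} Its form-invariant members are \eqref{horn-final}. In the larger class \eqref{class}, the only luminal theory with $c\neq0$ is \eqref{LS}, up to normalization.

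\item[(e)]{\bf For $c\neq0$ the conformal classes merge.} The value $\omega=-3/2$ is no longer isolated, and the symmetry of a single theory can be as large as $\mathfrak{sl}(2,\mathbb R)$.
\end{enumerate}

It was suggested in \cite{qr} that conformal form-invariance might account for the dark sector. In the Schwarzian theory there is an exact statement of this kind. Take \eqref{LS} without matter, with $\sigma=0$, constant $U$ and $b\neq0$. In the unitary gauge,
\begin{align}
\cL_\text{S}\simeq\sqrt\gamma\left[-e_2(E)+\frac12N^{4/3}\,{\cal R}-N^2\left(U+b\ln N\right)\right].\label{LS-adm}
\end{align}
The variation of $N$ at fixed $\gamma_{ij}$ gives
\begin{align}
\frac23\,N^{-2/3}\,{\cal R}=2U+b+2b\ln N.
\end{align}
If ${\cal R}=0$, the solution is the constant $N_0=\exp(-U/b-1/2)$.

To obtain the remaining EOM we may set $N=N_0$ before varying $\gamma_{ij}$ and $N^i$. Then \eqref{LS-adm} is the Einstein-Hilbert density at fixed lapse, with cosmological constant $U+b\ln N_0=-b/2$. Its EOM are the spatial and mixed Einstein equations, that is,
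\begin{align}
\mathfrak G_{\mu\nu}+\Lambda\,\fg_{\mu\nu}=\rho\,u_\mu u_\nu,\qquad\Lambda=-\frac b2,
\end{align}
where $\mathfrak G_{\mu\nu}$ is the Einstein tensor of $\fg_{\mu\nu}$ and $\rho$ is some function.

Hence every solution of general relativity with irrotational dust and this $\Lambda$, whose slices of constant comoving proper time $\tau$ have zero scalar curvature, is a vacuum solution of the Schwarzian theory with $\vphi=\tau/N_0$. For $b<0$ these include flat $\Lambda$CDM cosmology, the marginally bound Lema\^itre-Tolman-Bondi solutions, and the Schwarzschild-de Sitter metric in Lema\^itre coordinates.

The dust appears as an integration constant, by the mechanism known from projectable Ho\v{r}ava gravity and mimetic gravity \cite{mukohyama,mimetic}. The value of $\Lambda$ does not depend on the vacuum energy $U$. This reflects \eqref{main-law}: the GCT $f=k\vphi$ preserves $\sigma=0$ and shifts $U$ by $b\ln k$.

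\section{Discussion and Conclusion}
\label{sect-discu}

In conformal invariant variables, a change of units with factor $\Omega(\phi)$ is a relabeling of the level surfaces of the BD field. An interaction is compatible with Dicke's principle if it ignores the labels, or if its response to a relabeling can be absorbed by $\omega$ and $V$. Apart from the kinetic and potential terms themselves, we have shown that there are exactly two interactions of the second kind. One adds a logarithm to the transformation of the potential. The other makes $\omega+3/2$ transform like the stress tensor of a two-dimensional conformal field theory, with $c$ in the role of the central charge.

The classification has definite limits. It is classical and local, and the new terms require a nonvanishing gradient of $\phi$, which we have taken to be timelike. The adjustable functions enter linearly, as they do in \eqref{jfbd}. If $\omega$ were allowed to enter in any way, then for $\sigma>0$ every shift-symmetric Lagrangian of the field $\int\sqrt\sigma\,d\vphi$ would be form-invariant, and we have not classified such families.

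We also make no claim that the Schwarzian theory is observationally viable. The absence of an Ostrogradsky mode does not guarantee that its scalar perturbations are stable or weakly coupled. Ordinary matter contributes to the lapse equation and will modify the solutions of Section \ref{sect-conseq}, and the observed $\Lambda$ requires a very small $|b|$. These questions remain open.

\begin{thebibliography}{99}

\bibitem{dicke} R. H. Dicke, Phys. Rev. {\bf 125}, 2163 (1962).

\bibitem{bd} C. Brans and R. H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).

\bibitem{faraoni-rev} V. Faraoni, E. Gunzig and P. Nardone, Fund. Cosmic Phys. {\bf 20}, 121 (1999).

\bibitem{faraoni} V. Faraoni, Phys. Lett. A {\bf 245}, 26 (1998).

\bibitem{qr} I. Quiros and A. K. Rao, ``The unknown face of scalar-tensor gravitational theories,'' arXiv:2503.12826.

\bibitem{flanagan} \'E. \'E. Flanagan, Class. Quantum Grav. {\bf 21}, 3817 (2004).

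\bibitem{jarv} L. J\"arv, P. Kuusk, M. Saal and O. Vilson, Phys. Rev. D {\bf 91}, 024041 (2015).

\bibitem{critical} ``Conformal form-invariant parametrization of scalar-tensor gravity theories: A critical analysis,'' arXiv:2504.05572.

\bibitem{horndeski} G. W. Horndeski, Int. J. Theor. Phys. {\bf 10}, 363 (1974).

\bibitem{bettoni} D. Bettoni and S. Liberati, Phys. Rev. D {\bf 88}, 084020 (2013).

\bibitem{zuma} M. Zumalac\'arregui and J. Garc\'ia-Bellido, Phys. Rev. D {\bf 89}, 064046 (2014).

\bibitem{ln} D. Langlois and K. Noui, JCAP {\bf 02} (2016) 034.

\bibitem{ckt} M. Crisostomi, K. Koyama and G. Tasinato, JCAP {\bf 04} (2016) 044.

\bibitem{bln} J. Ben Achour, D. Langlois and K. Noui, Phys. Rev. D {\bf 93}, 124005 (2016).

\bibitem{tmm} K. Takahashi, H. Motohashi and M. Minamitsuji, ``Invertible disformal transformations with higher derivatives,'' arXiv:2111.11634.

\bibitem{binty} E. Babichev, K. Izumi, K. Noui, N. Tanahashi and M. Yamaguchi, ``Generalisation of conformal-disformal transformations of the metric in scalar-tensor theories,'' arXiv:2405.13126.

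\bibitem{pst} A. Padilla, D. Stefanyszyn and M. Tsoukalas, Phys. Rev. D {\bf 89}, 065009 (2014).

\bibitem{horndeski-conf} G. W. Horndeski, ``Conformally invariant scalar-tensor field theories in a four-dimensional space,'' arXiv:1706.04827.

\bibitem{global} ``Global conformal symmetry in scalar-tensor theories,'' arXiv:2407.11157.

\bibitem{wz} J. Wess and B. Zumino, Phys. Lett. B {\bf 37}, 95 (1971).

\bibitem{fuks} D. B. Fuks, {\it Cohomology of Infinite-Dimensional Lie Algebras} (Consultants Bureau, New York, 1986).

\bibitem{ot} V. Ovsienko and S. Tabachnikov, {\it Projective Differential Geometry Old and New} (Cambridge University Press, 2005).

\bibitem{horava} P. Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009).

\bibitem{bps} D. Blas, O. Pujol\`as and S. Sibiryakov, JHEP {\bf 04} (2011) 018.

\bibitem{bal} J. Ben Achour and E. R. Livine, ``The cosmological constant from conformal transformations: M\"obius invariance and Schwarzian action,'' arXiv:2004.05841.

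\bibitem{glpv} J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, Phys. Rev. Lett. {\bf 114}, 211101 (2015), arXiv:1404.6495.

\bibitem{jackiw} R. Jackiw and S.-Y. Pi, Phys. Rev. D {\bf 91}, 067501 (2015).

\bibitem{daff} V. de Alfaro, S. Fubini and G. Furlan, Nuovo Cim. A {\bf 34}, 569 (1976).

\bibitem{mukohyama} S. Mukohyama, Phys. Rev. D {\bf 80}, 064005 (2009).

\bibitem{mimetic} A. H. Chamseddine and V. Mukhanov, JHEP {\bf 11} (2013) 135.

\end{thebibliography}

\end{document}
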